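# Binary Codes, Gale Duality, and Derived Equivalence of Calabi–Yau Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the quotient of an intersection of $k$ diagonal quadrics in $\mathbb P^{2k-1}$ by the sign changes of an even binary code which contains its dual. Let $Y$ be the same quotient for the Gale dual system of quadrics. We prove that $X$ and $Y$ are derived equivalent as orbifolds. This gives non-birational, derived equivalent Calabi–Yau orbifolds with Picard number one and terminal singularities in every dimension $n\ge3$ other than $4$. The extended Hamming code gives a smooth pair of threefolds of degree $2$ with fundamental group $(\mathbb Z/2)^3$.

## 1. Introduction

Mirror symmetry predicts that two Calabi–Yau varieties appearing at different boundary points of one mirror family are derived equivalent. For Picard number one no flop or fibration can explain such an equivalence, and examples are scarce. They include the Pfaffian–Grassmannian threefolds [BC] and the pair formed by a Reye congruence and a double quintic symmetroid, due to Hosono and Takagi [HT]. Further threefolds are treated in [OR, BCP, KRS], and fivefolds in [Ma]. In higher dimensions, [Ra] gives Hodge equivalent pairs, and [RS] gives equivalences with noncommutative resolutions of Pfaffian varieties.

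The purpose of this paper is to show that the phenomenon found in [BC, HT] is abundant among terminal Calabi–Yau varieties. Our examples come from Gale duality, which is Coble's association of point sets [DO].

Let $L\subset\mathbb C^{2k}$ be a general subspace of dimension $k$. Let $C\subset\mathbb F_2^{2k}$ be a linear code of even weights with $C^\perp\subset C$, acting on $\mathbb P^{2k-1}$ by sign changes. We set
$$X=\{x\in\mathbb P^{2k-1}\mid (x_1^2,\dots,x_{2k}^2)\in L\}/C,\qquad Y=\{y\in\mathbb P^{2k-1}\mid (y_1^2,\dots,y_{2k}^2)\in L^\perp\}/C,$$
and denote the quotient stacks by $\mathcal X$ and $\mathcal Y$. Our main result is the equivalence $\mathcal D^b(\mathcal X)\simeq\mathcal D^b(\mathcal Y)$ (**Theorem 5.0.1**). It is the balanced case of a semiorthogonal decomposition which also holds when $\dim L\ne\dim L^\perp$.

If $k\ge4$ and $C$ has no word of weight two, then $X$ and $Y$ are terminal, have Picard number one, and are not birational. We obtain:

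- such pairs in dimension $3$ and in every dimension $n\ge5$ (**Corollary 5.0.2**);
- a family of smooth threefolds with $(h^{1,1},h^{2,1})=(1,9)$ for which the birational Torelli theorem fails (Theorem 6.1.1);
- at least $2^{n^2/2-O(n\log n)}$ different families of pairs in dimension $n$ (Proposition 6.2.1).

For $n\ge5$ our varieties are singular, and the equivalence is one between their smooth stacks. We do not obtain smooth examples in those dimensions.

Here we should explain what we take from earlier work. The duality between intersections of quadrics and Clifford algebras is due to Kapranov [Ka], and was developed by Kuznetsov [Ku]. Addington [Ad1] treated four quadrics in $\mathbb P^7$, where the partner is a twisted non-Kähler threefold. The closest work to ours is that of Borisov and Li [BL], who construct Clifford double mirrors, in general noncommutative, for toric complete intersections. For periods, the analogous symmetry is the duality of Gelfand and Graev [GG]. The Clifford modules attached to self-orthogonal codes are known from [Wo, DFG].

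The new point is that such a module removes all the signs from the Koszul dual algebra, once its grading is taken into account. The Clifford partner then becomes commutative, and it is the Gale dual variety.

The paper is arranged as follows. Section 2 collects general results and constructs $X$ and $Y$. Section 3 shows that they are not birational. Section 4 identifies the Koszul dual of the coordinate ring. Section 5 proves the derived equivalence, and Section 6 discusses examples.

**Notation.** We work over $\mathbb C$.

- A *code* is a linear subspace $C\subset\mathbb F_2^N$, and $d(C)$ is the least weight of a nonzero word. We put $\mathbf 1=(1,\dots,1)$.
- A word $c$ acts on $\mathbb C^N$ by $x_i\mapsto(-1)^{c_i}x_i$.
- Orthogonal complements, over $\mathbb F_2$ or $\mathbb C$, refer to the bilinear form $\sum u_iv_i$.
- A subspace $L\subset\mathbb C^N$ is *uniform* if all its Plücker coordinates $p_I(L)$ are nonzero. Up to a common factor $p_I(L^\perp)=\pm p_{I^c}(L)$, so $L^\perp$ is then uniform too.

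## 2. Preliminaries

### 2.1. Basic general results

Let $A$ be a finitely generated, connected, graded commutative algebra with a graded action of a finite abelian group $G$. Then $A$ is graded by $\Lambda=\mathbb Z\oplus G^\vee$. We write $|\lambda|\in\mathbb Z$ for the first component of $\lambda\in\Lambda$.

Let $\operatorname{Gr}A$ be the category of $\Lambda$-graded modules, and $\operatorname{gr}A$ that of the finitely generated ones. Let $P_\lambda=A(-\lambda)$ and $S_\lambda$ be the free module and the simple module generated in degree $\lambda$. The $P_\lambda$ generate a thick subcategory $\mathcal P$ of $\mathcal D^b(\operatorname{gr}A)$. The $S_\lambda$ generate the thick subcategory $\mathcal S$ of complexes with finite-dimensional cohomology.

**Theorem 2.1.1 (Orlov).** *Assume that $A$ is Gorenstein of dimension $k\ge2$, and that $\operatorname{Ext}^k(S_{(-a,0)},A)\ne0$ for an integer $a\ge0$. Then there is a semiorthogonal decomposition*
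$$\mathcal D^b(\operatorname{gr}A)/\mathcal S=\big\langle\,\{A(\lambda)\}_{0\le|\lambda|<a},\ \mathcal D^b(\operatorname{gr}A)/\mathcal P\,\big\rangle,$$
*in which the $A(\lambda)$, ordered by $|\lambda|$, form an exceptional collection.*

*Proof.* See [Or] for $G=1$. For general $G$, apply the version in [BS] to the skew group algebra $A\rtimes G$. ∎

**Theorem 2.1.2.** *A complete intersection of quadrics $A=T(V)/(R)$, with $R\subset V\otimes V$, is Koszul. Its Yoneda algebra $\operatorname{Ext}^\bullet_A(\mathbb C,\mathbb C)$ is canonically isomorphic to $T(V^*)/(R^\perp)$.*

*Proof.* See [PP, Chapters 1 and 2]. ∎

Here $R^\perp$ consists of symmetric tensors, so this algebra is identified with its opposite.

**Theorem 2.1.3 (Keller).** *Let $T_\lambda$ be objects of $\mathcal D(\operatorname{Gr}A)$ with $\operatorname{Hom}(T_\lambda,T_\mu[j])=0$ for $j\ne0$, and let $\mathfrak B$ be the full subcategory they form. There is an exact functor $F:\mathcal D(\operatorname{Gr}A)\to\mathcal D(\operatorname{Mod}\mathfrak B)$ which sends $T_\lambda$ to the module it represents and induces isomorphisms*
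$$\operatorname{Hom}(T_\lambda,M)\simeq\operatorname{Hom}(FT_\lambda,FM)\quad\text{for all }M.$$

*Proof.* Take $F=R\operatorname{Hom}(T_\bullet,-)$. The dg category on the $T_\lambda$ is quasi-equivalent to $\mathfrak B$ by truncation, and the last assertion is the Yoneda lemma. See [Ke, §9]. ∎

As in [HT], a *Calabi–Yau variety* is a normal projective variety $X$ with Gorenstein canonical singularities, $\omega_X\simeq\mathcal O_X$, and $h^i(\mathcal O_X)=0$ for $0<i<\dim X$.

### 2.2. Admissible codes

**Definition 2.2.1.** A code $C\subset\mathbb F_2^N$ is *admissible* if $\mathbf 1\in C^\perp\subset C$.

All words of an admissible code have even weight. In particular $N$ is even.

**Lemma 2.2.2.** *Admissible codes with $d(C)\ge4$ exist for $N=8$ and for every even $N\ge12$.*

*Proof.* Call a subset $S\subset\mathbb F_2^m$ *good* if $\sum_{s\in S}f(s)=0$ for every polynomial $f$ of degree at most two. For such $S$, let $D\subset\mathbb F_2^S$ consist of the restrictions of affine functions. Then $\mathbf 1\in D\subset D^\perp$, so $C=D^\perp$ is admissible. Affine functions separate points, so $C$ has no word of weight two.

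Affine subspaces of dimension three are good, and so are symmetric differences of good sets. Given a good $S\subset\mathbb F_2^m$, choose a three-dimensional affine subspace of $\mathbb F_2^{m+3}$ whose intersection with $\mathbb F_2^m$ consists of one point of $S$, or of two points of $S$. Its symmetric difference with $S$ has $|S|+6$ or $|S|+4$ elements. Starting from $\mathbb F_2^3$, we reach every even number at least $12$. ∎

For $S=\mathbb F_2^3$ this is the extended Hamming code. It has $16$ words, and all but $0$ and $\mathbf 1$ have weight four.

### 2.3. The orbifolds $\mathcal X_L$

Fix an admissible code $C\subset\mathbb F_2^N$ and a uniform subspace $L\subset\mathbb C^N$ of dimension $k$, where $2\le k\le N-2$. Set
$$A_L=\mathbb C[x_1,\dots,x_N]\Big/\Big(\sum u_ix_i^2\ \Big|\ u\in L^\perp\Big).$$
Its spectrum is the preimage of $L$ under the squaring map, which is finite and flat. Hence $A_L$ is a complete intersection of $N-k$ quadrics.

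Choose a complement $G$ of $\langle\mathbf 1\rangle$ in $C$, and let $\Gamma=\mathbb C^*\cdot C=\mathbb C^*\times G\subset\mathrm{GL}_N$. The character group of $\Gamma$ is
$$\Lambda=\mathbb Z^N\Big/\Big\{m\ \Big|\ \sum m_i=0,\ \ m\bmod2\in C^\perp\Big\}.$$
Let $\varepsilon_i\in\Lambda$ be the degree of $x_i$. The class $\delta=2\varepsilon_i=(2,0)$ does not depend on $i$, so $A_L$ is $\Lambda$-graded. Since $\mathbf 1\in C^\perp$, we have $\sum\varepsilon_i=\frac N2\delta$. The adjunction formula therefore gives
$$\operatorname{Ext}^j(S_\lambda,P_\mu)=\begin{cases}\mathbb C&\text{if }j=k\text{ and }\lambda=\mu+\alpha,\\0&\text{otherwise,}\end{cases}\tag{2.1}$$
where $\alpha=(N-k)\delta-\sum\varepsilon_i=(\frac N2-k)\delta$. Replacing $L$ by $L^\perp$ replaces $\alpha$ by $-\alpha$.

We define
$$\widetilde X_L=\operatorname{Proj}A_L,\qquad \mathcal X_L=[\widetilde X_L/G],\qquad X_L=\widetilde X_L/G.$$
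By Serre's theorem, $\mathcal D^b(\mathcal X_L)=\mathcal D^b(\operatorname{gr}A_L)/\mathcal S$.

**Lemma 2.3.1.** *$\widetilde X_L$ is smooth. Let $x\in\widetilde X_L$, and let $I$ index its vanishing coordinates. Then $|I|<k$, and the stabilizer of $x$ in $C/\langle\mathbf 1\rangle$ is represented by the words supported in $I$. Such a word of weight $w$ acts on the tangent space with exactly $w$ eigenvalues $-1$.*

*Proof.* Any $k$ coordinate functions form a basis of $L^*$, so $|I|<k$. Choose $J\supset I$ with $|J|=k$, and $j_0\in J\setminus I$. For $i\notin J$, the function $x_i$ does not vanish at $x$, and its square is a linear form in the $x_j^2$ with $j\in J$. Hence the $x_j/x_{j_0}$ with $j\in J\setminus\{j_0\}$ are local coordinates.

A word fixes $x$ if and only if it is constant outside $I$. Its action can be read off in these coordinates. ∎

### 2.4. Calabi–Yau varieties $X$ and $Y$

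When $N=2k$, we write $X=X_L$ and $Y=X_{L^\perp}$, and similarly $\mathcal X$ and $\mathcal Y$. They have dimension $n=k-1$.

**Proposition 2.4.1.** *Assume $N=2k\ge8$ and $d(C)\ge4$. Then $X$ and $Y$ are $\mathbb Q$-factorial terminal Calabi–Yau varieties of Picard number one. They are smooth if $d(C)\ge k$. Otherwise their singular loci have codimension $d(C)$.*

*Proof.* The smooth complete intersection $\widetilde X_L$ is a Calabi–Yau manifold of dimension at least three. By the Lefschetz theorem it is simply connected, and $\mathcal O(1)$ generates its Picard group. The group $G$ fixes the equations and lies in $\mathrm{SL}_N$, so it fixes the residue volume form.

By Lemma 2.3.1, a nontrivial element of a stabilizer has age $w/2\ge2$. Thus $X$ is terminal by the Reid–Tai criterion [Re], and $\omega_X$ is trivial. As a finite quotient of $\widetilde X_L$, it is $\mathbb Q$-factorial, has Picard number one, and satisfies $h^i(\mathcal O_X)=0$ for $0<i<n$.

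There are no reflections, so $\operatorname{Sing}X$ is the image of the non-free locus. Any $w<k$ coordinates vanish together on a nonempty subset of codimension $w$. This gives the last assertions. The same proof applies to $Y$. ∎

## 3. Birational geometry of $X$ and $Y$

In this section $N=2k\ge8$, and all codes are admissible with $d\ge4$.

**Proposition 3.0.1.** *If the varieties $X$ and $X'$ attached to $(C,L)$ and $(C',L')$ are birational, then some monomial matrix carries $L$ to $L'$, and its underlying permutation carries $C$ to $C'$.*

*Proof.* A birational map between terminal projective varieties with nef canonical classes is an isomorphism in codimension one [KM, §3.8]. Both varieties are $\mathbb Q$-factorial of Picard number one, so the transform of an ample divisor is ample. The map is therefore an isomorphism.

The free locus in $\widetilde X_L$ has a complement of codimension at least four, so it is the universal cover of $X^{\rm reg}$. Moreover $\widetilde X_L$ is the normalization of $X$ in this cover. Hence the isomorphism lifts to $\widetilde X_L\simeq\widetilde X_{L'}$, compatibly with the deck groups. The lift preserves $\mathcal O(1)$. So it is induced by some $g\in\mathrm{GL}_N$ with $g\Gamma g^{-1}=\Gamma'$.

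Since $C^\perp\subset C$ has no word of weight two, the characters $\varepsilon_i$ are distinct. The weight spaces of $\Gamma$, and likewise of $\Gamma'$, are thus the coordinate lines. Consequently $g$ is monomial and carries $C$ to $C'$. The matrix obtained by squaring the entries of $g$ carries $L$ to $L'$. ∎

**Proposition 3.0.2.** *For $L$ in a dense open subset of $\mathrm G(k,2k)$, the varieties $X$ and $Y$ are not birational.*

*Proof.* Suppose that a monomial matrix carries $L$ to $L^\perp$. Then there are a permutation $\sigma$ and nonzero scalars $t_0,\dots,t_N$ such that
$$p_{I^c}(L)=\pm\, t_0\Big(\prod_{i\in I}t_i\Big)\,p_{\sigma(I)}(L)\quad\text{for all }I.$$
Take a set $J$ of $k-2$ indices and four further distinct indices $a,b,c,d$. Write $Jab$ for $J\cup\{a,b\}$. The scalars cancel in cross-ratios, so $L$ satisfies
$$\left(\frac{p_{(Jab)^c}\,p_{(Jcd)^c}}{p_{(Jac)^c}\,p_{(Jbd)^c}}\right)^2=\left(\frac{p_{\sigma(Jab)}\,p_{\sigma(Jcd)}}{p_{\sigma(Jac)}\,p_{\sigma(Jbd)}}\right)^2.\tag{3.1}$$

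By Proposition 3.0.1, it suffices to show that for no $\sigma$ do all the equations (3.1) hold identically on the Grassmannian. Assume that they do. The Plücker coordinates cut out distinct prime divisors, so comparing zeros gives
$$\{(Jab)^c,(Jcd)^c\}=\{\sigma(Jab),\sigma(Jcd)\}.$$
Intersecting the two members on each side, we get $\sigma(J)=(J\cup\{a,b,c,d\})^c$. But $J^c$ has $k+2>4$ elements, so the right side changes with the choice of $\{a,b,c,d\}$. This is a contradiction. ∎

## 4. The Koszul dual of $A_L$

We return to the setting of Subsection 2.3. Put $A=A_L$ and $A'=A_{L^\perp}$, and call the variables of the latter $y_i$. Objects attached to $A'$ carry a prime.

### 4.1. A Clifford module

The following lemma is where the condition $C^\perp\subset C$ enters the proof of the equivalence. Compare [Wo, DFG].

**Lemma 4.1.1.** *There are scalars $a_i(\lambda)\in\mathbb C^*$, for $1\le i\le N$ and $\lambda\in\Lambda$, such that*
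$$a_j(\lambda+\varepsilon_i)\,a_i(\lambda)=-a_i(\lambda+\varepsilon_j)\,a_j(\lambda)\quad(i\ne j),\qquad a_i(\lambda+\varepsilon_i)\,a_i(\lambda)=1.\tag{4.1}$$

*Proof.* Let $\mathrm{Cl}$ be the algebra generated by anticommuting elements $\gamma_1,\dots,\gamma_N$ with $\gamma_i^2=1$. It is graded by $\mathbb F_2^N$, and its piece of degree $c$ is spanned by an invertible monomial $\gamma_c$. We have
$$\gamma_c\gamma_{c'}=(-1)^{\operatorname{wt}(c)\operatorname{wt}(c')+c\cdot c'}\gamma_{c'}\gamma_c.$$
The words of $C^\perp$ have even weight and are mutually orthogonal. Hence the $\gamma_c$ with $c\in C^\perp$ span a commutative subalgebra $E$.

Choose an algebra homomorphism $E\to\mathbb C$. The induced module $\mathrm{Cl}\otimes_E\mathbb C$ is graded by $\mathbb F_2^N/C^\perp$, and each graded piece is one-dimensional. Choose a basis vector in each piece.

Reduction modulo two maps $\Lambda$ to $\mathbb F_2^N/C^\perp$ and kills $\delta$. Let $v_\lambda$ be the basis vector belonging to the image of $\lambda$, and define $a_i(\lambda)$ by $\gamma_iv_\lambda=a_i(\lambda)v_{\lambda+\varepsilon_i}$. The Clifford relations give (4.1). ∎

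### 4.2. Removing the signs

Set $T_\lambda=S_\lambda[\,|\lambda|\,]\in\mathcal D^b(\operatorname{gr}A)$.

**Proposition 4.2.1.** (1) *$\operatorname{Hom}(T_\lambda,T_\mu[j])=0$ unless $j=0$ and $|\lambda|\le|\mu|$.*

(2) *The full subcategory $\mathfrak B$ on the $T_\lambda$ is isomorphic to the full subcategory $\mathfrak A'\subset\operatorname{gr}A'$ on the free modules $A'(\lambda)$, by a functor sending $T_\lambda$ to $A'(\lambda)$.*

*Proof.* By Theorem 2.1.2, $\operatorname{Ext}^j(S_\lambda,S_\mu)$ vanishes unless $j=|\mu|-|\lambda|\ge0$. This proves (1).

The relations of $A$ are spanned by the commutators and the tensors $\sum u_i\,x_i\otimes x_i$ with $u\in L^\perp$. Its Yoneda algebra is therefore
$$B=\mathbb C\langle e_1,\dots,e_N\rangle\Big/\Big(e_ie_j+e_je_i\ \ (i\ne j),\quad \sum l_ie_i^2\ \ (l\in L)\Big).$$
The identification is canonical, so it respects the action of $\Gamma$. Giving $e_i$ the degree $\varepsilon_i$, we have $\operatorname{Hom}(T_\lambda,T_\mu)=B_{\mu-\lambda}$.

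Consider the quiver with vertex set $\Lambda$ and arrows $z_i^\lambda:\lambda\to\lambda+\varepsilon_i$. Both $\mathfrak B$ and $\mathfrak A'$ are quotients of its linear path category. The relations starting at $\lambda$ are
$$z_j^{\lambda+\varepsilon_i}z_i^\lambda\pm z_i^{\lambda+\varepsilon_j}z_j^\lambda\quad(i\ne j),\qquad\sum_i l_i\,z_i^{\lambda+\varepsilon_i}z_i^\lambda\quad(l\in L),$$
with the sign $+$ for $\mathfrak B$ and $-$ for $\mathfrak A'$.

Apply the automorphism $z_i^\lambda\mapsto a_i(\lambda)z_i^\lambda$ of the path category. By (4.1), it sends each anticommutator to a nonzero multiple of the corresponding commutator, and it fixes the remaining relations. This proves (2). ∎

## 5. Derived equivalence

We now prove the main result.

**Theorem 5.0.1.** *Let $C\subset\mathbb F_2^N$ be an admissible code, and let $L\subset\mathbb C^N$ be a uniform subspace of dimension $k$ with $N/2\le k\le N-2$. There is a semiorthogonal decomposition*
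$$\mathcal D^b(\mathcal X_L)=\big\langle\,\{\mathcal O(\lambda)\}_{0\le|\lambda|<2k-N},\ \mathcal D^b(\mathcal X_{L^\perp})\,\big\rangle,$$
*where the line bundles $\mathcal O(\lambda)$ form an exceptional collection. In particular, if $N=2k$, then $\mathcal D^b(\mathcal X)\simeq\mathcal D^b(\mathcal Y)$.*

*Proof.* We construct an equivalence $\mathcal D^b(\operatorname{gr}A)\simeq\mathcal D^b(\operatorname{gr}A')$ which exchanges free and simple modules up to shift.

**Step 1 (generators).** We show that $\mathcal P$ and $\mathcal S$ generate $\mathcal D^b(\operatorname{gr}A)$ as a thick subcategory. It is enough to check that the $\mathcal O(\lambda)$ generate the quotient $\mathcal D^b(\mathcal X_L)$.

A coherent sheaf $\mathcal F$ on $\mathcal X_L$ has a left resolution by finite sums of the $\mathcal O(\lambda)$. Truncating it gives a triangle $\mathcal E^\bullet\to\mathcal F\to\mathcal K[m]$. Here $\mathcal E^\bullet$ is a bounded complex of such sums, $\mathcal K$ is a sheaf, and $m$ is as large as we like. For $m>\dim\widetilde X_L$ the second map vanishes, because $\widetilde X_L$ is smooth and $G$ is finite. So $\mathcal F$ is a direct summand of $\mathcal E^\bullet$.

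The same argument applies to $A'$.

**Step 2 (the functor).** Modules over $\mathfrak A'$ are the same as graded $A'$-modules. Hence Theorem 2.1.3 and Proposition 4.2.1 give an exact functor $F:\mathcal D(\operatorname{Gr}A)\to\mathcal D(\operatorname{Gr}A')$ with
$$F(T_\lambda)=P'_{-\lambda},\tag{5.1}$$
which induces isomorphisms
$$\operatorname{Hom}^\bullet(K,M)\simeq\operatorname{Hom}^\bullet(FK,FM)\quad\text{for }K\in\mathcal S\text{ and all }M.\tag{5.2}$$
In particular,
$$H^j(FP_\mu)_{-\lambda}=\operatorname{Hom}(T_\lambda,P_\mu[j])=\operatorname{Ext}^{j-|\lambda|}(S_\lambda,P_\mu).$$
By (2.1), this is one-dimensional for $\lambda=\mu+\alpha$ and $j=k+|\lambda|$, and zero otherwise. Therefore
$$F(P_\mu)\simeq T'_{-\mu-\alpha}[-k].\tag{5.3}$$
By Step 1, $F$ maps $\mathcal D^b(\operatorname{gr}A)$ into $\mathcal D^b(\operatorname{gr}A')$.

**Step 3 (full faithfulness).** By Step 1 and (5.2), it remains to show that
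$$\operatorname{Hom}^\bullet(P_\lambda,M)\to\operatorname{Hom}^\bullet(FP_\lambda,FM)\tag{5.4}$$
is bijective for $M=T_\mu$ and for $M=P_\mu$.

We first claim that, for these $M$,
$$\operatorname{Hom}^\bullet(P_\nu,M)=0=\operatorname{Hom}^\bullet(FP_\nu,FM)\quad\text{if }|\nu|<|\mu|.\tag{5.5}$$
The first group vanishes because $M$ is zero in degree $\nu$. For the second we use (5.1) and (5.3).

- If $M=T_\mu$, it is a shift of $\operatorname{Hom}^\bullet(T'_{-\nu-\alpha},P'_{-\mu})$. By (2.1) for $A'$, this vanishes unless $\nu=\mu$.
- If $M=P_\mu$, it is $\operatorname{Hom}^\bullet(T'_{-\nu-\alpha},T'_{-\mu-\alpha})$. By Proposition 4.2.1(1) for $A'$, this vanishes unless $|\nu|\ge|\mu|$.

This proves (5.5).

Choose $r\ge1$ with $|\lambda|-2r<|\mu|$. By Lemma 2.3.1, the elements $x_1^{2r},\dots,x_k^{2r}$, which have degree $r\delta$, vanish together only at the origin of $\operatorname{Spec}A$. Hence their Koszul complex
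$$K=\big(P_\lambda\to P_{\lambda-r\delta}^{\oplus k}\to\cdots\to P_{\lambda-kr\delta}\big),$$
placed in degrees $0,\dots,k$, belongs to $\mathcal S$.

The cone of the projection $K\to P_\lambda$ is built from shifts of modules $P_\nu$ with $|\nu|<|\mu|$. By (5.5), this projection identifies the map (5.4) with the map $\operatorname{Hom}^\bullet(K,M)\to\operatorname{Hom}^\bullet(FK,FM)$. The latter is bijective by (5.2).

**Step 4 (passing to the quotients).** The category $\mathcal D^b(\operatorname{gr}A)$ is idempotent complete, so the essential image of $F$ is thick. It contains all $P'_\lambda$ and $T'_\lambda$. By Step 1, $F$ is an equivalence onto $\mathcal D^b(\operatorname{gr}A')$.

By (5.3), $F$ carries $\mathcal P$ onto $\mathcal S'$. Consequently
$$\mathcal D^b(\operatorname{gr}A)/\mathcal P\ \simeq\ \mathcal D^b(\operatorname{gr}A')/\mathcal S'\ =\ \mathcal D^b(\mathcal X_{L^\perp}).$$
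Finally, (2.1) shows that Theorem 2.1.1 applies to $A$ with $a=2k-N$. This gives the stated decomposition. ∎

Combining the theorem with Lemma 2.2.2 and Propositions 2.4.1 and 3.0.2, we obtain the following.

**Corollary 5.0.2.** *Let $n=3$ or $n\ge5$. There are $n$-dimensional Calabi–Yau varieties $X$ and $Y$ of Picard number one, with at most terminal quotient singularities, which are not birational and whose smooth stacks $\mathcal X$ and $\mathcal Y$ are derived equivalent.*

## 6. Further discussions

### 6.1. The smooth pair

**Theorem 6.1.1.** *Let $C$ be the extended Hamming code, and let $L\in\mathrm G(4,8)$ be general. Then $X$ and $Y$ are smooth Calabi–Yau threefolds with*
$$H^3=2,\quad c_2\cdot H=8,\quad h^{1,1}=1,\quad h^{2,1}=9,\quad\pi_1\simeq(\mathbb Z/2)^3,$$
*where $H$ is the ample generator of the Picard group modulo torsion. They are deformation equivalent and derived equivalent, and their polarized Hodge structures $H^3(-,\mathbb Z)/\mathrm{torsion}$ are isomorphic. They are not birational.*

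*Proof.* Here $d(C)=k=4$, so $G\simeq(\mathbb Z/2)^3$ acts freely on the simply connected threefold $\widetilde X_L$. (Free actions on intersections of four quadrics are classified in [Hua].)

The total Chern class of $\widetilde X_L$ is $(1+h)^8/(1+2h)^4=1+4h^2-8h^3$, and $h^3=16$. The class $h$ descends because $G$ acts linearly. Dividing by $8$ gives $H^3=2$, $c_2\cdot H=8$ and Euler number $-16$. Since $h^{1,1}=1$, we get $h^{2,1}=9$.

Both threefolds belong to one smooth family over the connected space of uniform subspaces. They are derived equivalent by Theorem 5.0.1, and not birational by Proposition 3.0.2. A derived equivalence of Calabi–Yau threefolds induces an isomorphism of the polarized Hodge structures on $H^3$ modulo torsion [Ad2, OR]. ∎

This is the only smooth case of Proposition 2.4.1. Indeed, since $\mathbf 1\in C$, smoothness forces every word other than $0$ and $\mathbf 1$ to have weight exactly $k$. The sign vectors of the elements of $G$ are then pairwise orthogonal in $\mathbb R^{2k}$. Hence $2^{k-1}\le|G|\le2k$. So $k=4$ and $|C|=16$, and $C$ is the extended Hamming code.

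### 6.2. The number of families

**Proposition 6.2.1.** *For $n\ge9$ there are at least $2^{n(n+1)/2-1}/(2n+2)!$ families of pairs as in Corollary 5.0.2, such that members of different families are never birational.*

*Proof.* Put $k=n+1$. Self-dual codes are admissible, and there are $s_k=\prod_{i=1}^{k-1}(2^i+1)$ of length $2k$ [MS, Chapter 19]. Exactly $s_{k-1}$ of them contain a given word of weight two, because such a word splits off as a direct summand.

For $k\ge10$ we have $\binom{2k}{2}s_{k-1}\le s_k/2$. So at least $s_k/2\ge2^{n(n+1)/2-1}$ self-dual codes have $d\ge4$. By Proposition 3.0.1, codes in different orbits of the symmetric group never give birational varieties. ∎

The singular locus can have arbitrarily large codimension. The Golay code gives a pair of dimension $11$ which is singular in codimension $8$. For $r\ge2$, the self-dual Reed–Muller code of length $2^{2r+1}$ gives a pair of dimension $4^r-1$ which is singular in codimension $2^{r+1}$. Whether smooth pairs of Picard number one exist in every dimension is not decided by our method.
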